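# Exact and stable shock waves in one-dimensional Heisenberg ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical Heisenberg chain with anisotropic exchange carries exact shock waves, that is, monotone fronts of permanent shape joining two different spiral backgrounds. They exist for every anisotropy, including the isotropic one. We determine the linearly stable backgrounds from which they bifurcate, apart from a borderline case, and obtain exact bright and dark rectangular domains of arbitrarily large width. On an explicit set of backgrounds, nonempty for every $|\lambda|\le1$, the shocks are proved asymptotically stable under all small square-summable perturbations.

The Heisenberg chain is the basic model for nonlinear waves in magnets. At the classical level its explicit solutions are of special kinds, such as spirals, elliptic waves and resting domain walls [1], while moving solitons and spreading walls have been studied numerically [2]. Shock waves in this chain were proposed by Konotop, Salerno and Takeno [3], who located the backgrounds on which the Korteweg–de Vries (KdV) dispersion vanishes and observed rectangular profiles in simulations. Their analysis is formal, concerns the initial stage of the evolution, and on an in-phase background requires an anisotropy $\lambda\le1/7$. Later work described dispersive shocks in the continuum magnet [4] and in discrete Schrödinger lattices [5], where kinks have also been seen numerically [6]. Exact fronts are known for the Fermi–Pasta–Ulam lattice [7]. Their stability has been examined numerically [8] and established over long finite times [9].

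Here we show that the equation of motion of [3] has shocks which keep their shape for all time, and that they are stable. They appear where the quadratic nonlinearity vanishes, rather than the dispersion. Existence follows from a center manifold reduction, as in Iooss's work [7]. For stability we combine weighted energy and weighted quasi-momentum into a Lyapunov functional. Its long-wave limit is the form used by Buckmaster and Koch [10] for the modified KdV kink, whose stability goes back to Merle and Vega [11].

With $\hbar=J=1$, the coherent state amplitudes obey [3]

$$
i\dot\mu_n=\sum_\pm\frac{\lambda\mu_n(1-|\mu_{n\pm1}|^2)-\mu_{n\pm1}+\mu_n^2\bar\mu_{n\pm1}}{1+|\mu_{n\pm1}|^2}. \tag{1}
$$

Put $\mu_n=\sqrt{(1-m_n)/(1+m_n)}\,e^{-i\varphi_n}$ and $k_{n+1/2}=\varphi_{n+1}-\varphi_n$. Let $w_z$, $z\in\frac12\mathbb Z$, equal $m_z$ on integer sites and $k_z$ on the others. If $S$ is the shift by $1/2$, Eq. (1) becomes

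$$
\dot w=-\mathcal D\nabla H(w),\qquad \mathcal D=S-S^{-1}, \tag{2}
$$

$$
H=-\sum_n\Big[\sqrt{1-m_n^2}\sqrt{1-m_{n+1}^2}\,\cos k_{n+1/2}+\lambda m_nm_{n+1}\Big].
$$

We also use $\mathcal C=(S+S^{-1})/2$ and $Z=(-1)^{2z}$.

A two-component profile $W(x)$ defines sequences $W_z(z-\xi)$, the component being selected by the sublattice of $z$. In this notation $\mathbf 1=(1,1)$, $Z=(1,-1)$ and $\mathcal D=\sigma\partial_x\mathcal A$. Here $\sigma$ exchanges the components and $\mathcal A$ averages over $[x-\frac12,x+\frac12]$. A *shock* is a solution $w_z=W_z(z-ct)$, $c\ne0$, whose components are monotone and tend exponentially to limits $u_+\ne u_-$ as $x\to\pm\infty$.

A constant $u_0=(m,k)$ is a spiral background, with energy per site $e=-(1-m^2)\cos k-\lambda m^2$. Its two long-wave speeds are real and distinct when $\chi(\chi-\lambda)>0$, where $\chi=\cos k$. Equation (2) is invariant under

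$$
(\lambda,k)\mapsto(-\lambda,\pi-k), \tag{3}
$$

so we may assume $\chi>\max(0,\lambda)$. Define

$$
s=\sqrt{e_{mm}e_{kk}}=\sqrt{2\chi(\chi-\lambda)(1-m^2)},\qquad p=-\frac{2m\sin k}{s},\qquad \nu=\frac{\lambda+\chi m^2/(1-m^2)}{\chi-\lambda}.
$$

We measure the deviations of $m$ and $k$ from $u_0$ in units $r=(e_{kk}/e_{mm})^{1/4}$ and $1/r$, and time in units $1/s$. We divide $H$ by $s$ and drop its constant and linear terms. This preserves (2). At wave number $K=2\theta$ the Hessian of $H$ is then

$$
L_0=\begin{pmatrix}X&p\cos\theta\\ p\cos\theta&1\end{pmatrix},\qquad X=1+2\nu\sin^2\theta, \tag{4}
$$

and the dispersion relation is

$$
\Omega_\pm=p\sin K\pm2\sin\theta\sqrt X,\qquad \Omega_+=c_0K-\beta K^3+O(K^5), \tag{5}
$$

with $c_0=1+p$ and $24\beta=1+4p-6\nu$. The background is linearly stable for $\nu>-1/2$. The shocks of [3] were sought at $\beta=0$.

The rescaled energy of a constant state $f\mathbf 1+gZ$ is

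$$
E=(1+p)f^2+(1-p)g^2+\alpha f^3+\kappa f^2g+\alpha_4f^4+\dots, \tag{6}
$$

where the other cubic and quartic monomials will play no role. Differentiating $e$ shows that $\alpha=0$ precisely on the curve

$$
3m\chi s=-(1-m^2)(4\chi-\lambda)\sin k. \tag{7}
$$

This curve has one point for each $k$, and $m\sin k\le0$ on it. Hence on the curve

$$
24s\alpha_4=-12\chi+8r^{-2}m\sin k-(1-m^2)\chi r^{-4}<0,\qquad \gamma:=\kappa^2/8-\alpha_4>0.
$$

Moreover, (7) gives $\chi m^2/(1-m^2)=p(4\chi-\lambda)/6$ and

$$
p=\frac{(1-\chi^2)(4\chi-\lambda)}{3\chi^2(\chi-\lambda)}\ge0,\qquad 24\beta=\frac{\chi-(7+3p)\lambda}{\chi-\lambda}. \tag{8}
$$

We call $u_0$ *admissible* if it lies on (7) and has $\beta>0$ and $\nu>-1/2$, that is,

$$
(7+3p)\lambda<\chi,\qquad p(4\chi-\lambda)+3(\chi+\lambda)>0. \tag{9}
$$

**Theorem 1.** Let $u_0$ be admissible and $A=\pm\sqrt{\beta/\gamma}$. For every small $\varepsilon>0$ there is a shock with

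$$
c=c_0-2\beta\varepsilon^2,\qquad W(x)=\varepsilon A\tanh(\varepsilon x)\,\mathbf 1+O(\varepsilon^2) \tag{10}
$$

uniformly in $x$. At the same speed there are exact bright and dark pulses with a flat top of any sufficiently large width.

**Theorem 2.** Let $\chi>\max(0,\lambda)$, and suppose that there is a sequence of shocks with $u_\pm\to u_0$. Then $u_0$, or its mirror image $(m,-k)$, lies on (7) and has $\beta\ge0$.

**Theorem 3.** Let $u_0$ be admissible with $p<1$, and let $W$ be a shock (10) with $\varepsilon$ small. If $\|w(0)-W\|_{\ell^2}$ is small enough, the solution of (2) exists for all $t\ge0$. There is a position $\xi(t)$ such that $v_z=w_z-W_z(z-\xi)$ satisfies

$$
\sup_{t\ge0}\|v\|_{\ell^2}^2+\int_0^\infty\big(\|v\|_{\rm loc}^2+|\dot\xi-c|^2\big)dt\le C_\varepsilon\|w(0)-W\|_{\ell^2}^2, \tag{11}
$$

where $\|v\|_{\rm loc}^2=\sum_ze^{-\varepsilon|z-\xi|}v_z^2$. Moreover, $\|v\|_{\rm loc}\to0$ and $\dot\xi\to c$ as $t\to\infty$.

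The hypotheses are easy to meet. For $\lambda\le0$, conditions (9) hold at small $\chi>0$. For $-1<\lambda<1/7$ the planar state $m=k=0$ is admissible, with $p=0$. In the original units the corresponding shock is

$$
k\simeq\sqrt{2(1-\lambda)}\;m\simeq\pm\varepsilon\sqrt{\frac{1-7\lambda}{7-\lambda}}\,\tanh\varepsilon x .
$$

For $\lambda=-1$ all of $0<\chi<1$ is admissible, and $p<1$ when $\chi>(3+\sqrt{37})/14$. By the symmetry (3), *shocks therefore exist for every real $\lambda$, and stable shocks exist for every $|\lambda|\le1$*. In the isotropic ferromagnet they travel on spirals with $\cos k<0$.

On the other hand, (8) and Theorem 2 exclude weak shocks near every background with $\cos k>\lambda>1/7$. Theorem 2 also excludes them near the background $k=0$, $|\mu|=0.8$ simulated in [3]. The large profiles seen there are thus not continuations of weak monotone fronts on that background.

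The existence and stability proofs rest on the fact that, on an admissible background, long waves are the fastest:

$$
c_0-\Omega_\pm'(K)\ge{\rm const}\cdot\sin^2\theta\qquad(K\in\mathbb R), \tag{12}
$$

with a positive constant. To see this, put $t=\sin^2\theta$, so that

$$
c_0-\Omega'_\pm=1+2pt\mp\cos\theta\,(1+4\nu t)/\sqrt X .
$$

For $\nu\ge0$ the modulus of the last term is at most $(1-t/2)(1+3\nu t)\le1+2pt-12\beta t$. For $-1/2<\nu<0$ it is at most $\sqrt{(1-t)/X}\le1-(\nu+\frac12)t$. This proves (12).

*Proof of Theorem 1.* The profile equation is $cW'=\mathcal D\nabla H(W)$, or

$$
cW-\sigma\mathcal A\nabla H(W)=B_+\mathbf 1+B_-Z \tag{13}
$$

with constants $B_\pm$. Its constant solutions are the critical points of

$$
G=E-c(f^2-g^2)+2B_+f-2B_-g .
$$

Write $W=f\mathbf 1+gZ$ and $\delta=c-c_0$. Assign the weights $1,2,2,3$ to $f,f',\delta,B_+$, and let $O_j$ denote terms of weight at least $j$. For $B_-=0$, Eq. (6) shows that the small constant solutions are given by

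$$
g=-\kappa f^2/4+O_3,\qquad B_+=\delta f+2\gamma f^3+O_4. \tag{14}
$$

We use the center manifold theorem for smooth advance-delay equations with bounded shifts [12]. It states that all solutions staying near an equilibrium on the whole line lie on a finite-dimensional manifold, of any prescribed finite smoothness. The manifold is tangent to the generalized eigenspace of the imaginary characteristic roots, and it carries an ordinary differential equation whose small orbits are solutions. We include the parameter by adding the equation $c'=0$. The cutoff in the construction can be taken invariant under the symmetry $W(x)\mapsto W(-x)$ of (13), so the reduced equation is reversible.

The characteristic determinant is $-(c_0K-\Omega_+)(c_0K-\Omega_-)$. By (5) and (12), its only real zero is $K=0$, of order four. The corresponding linear solutions have $f$ a quadratic polynomial and $g$ constant. For them $B_+=-\beta f''$, and $B_-$ equals $2g$ plus a multiple of $f''$. Thus $(f,f',B_+,B_-,\delta)$ are coordinates on the manifold, and the last three are conserved.

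Set $B_-=0$. Then $f''$ and $g$ are smooth functions of $(f,f',B_+,\delta)$, even in $f'$. The linear part of $f''$ is $-B_+/\beta$, and $f''$ vanishes at the equilibria (14). It follows that

$$
\beta f''=\delta f+2\gamma f^3-B_++O_4,\qquad g=-\kappa f^2/4+O_3. \tag{15}
$$

With $f=\varepsilon AF(y)$, $y=\varepsilon x$, $\delta=-2\beta\varepsilon^2$ and $B_+=\varepsilon^3A\beta\tau$, we obtain the planar equation

$$
F''=2F^3-2F-\tau+O(\varepsilon),
$$

whose remainder is smooth in $(F,F',\tau,\varepsilon)$.

At $\varepsilon=\tau=0$ the orbit $Q=\tanh y$ joins two saddles with exponents $\pm2$. The splitting of their invariant manifolds has a $\tau$-derivative proportional to $\int Q'\,dy\ne0$. The implicit function theorem gives a connection at some $\tau(\varepsilon)=O(\varepsilon)$, depending smoothly on $\varepsilon$.

The connection follows the saddle directions in its tails. Hence $F'>0$ and $|F''|\le{\rm const}\cdot F'$. Also $F-Q=O(\varepsilon)$, and the derivatives of $F-Q$ are $O(\varepsilon e^{-3|y|/2})$. By (15), $W'=\varepsilon^2AF'(\mathbf 1+O(\varepsilon))$, so both components are monotone. This proves (10).

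For $\tau$ slightly on one side of $\tau(\varepsilon)$, the unstable manifold of the left saddle meets the axis $F'=0$ just short of the right saddle. By reversibility this orbit is homoclinic. The length of its stay near the right saddle is continuous in $\tau$ and diverges as $\tau\to\tau(\varepsilon)$. On the other side of $\tau(\varepsilon)$ the two saddles exchange roles. These are the pulses. ∎

*Proof of Theorem 2.* Let $[\,\cdot\,]$ denote the jump from $u_-$ to $u_+$. Integrate the profile equation, and also its scalar product with $\nabla H(W)$. This gives the Rankine–Hugoniot conditions

$$
c[u]=\sigma[\nabla E],\qquad c[E]=[E_mE_k].
$$

By the first, $c$ tends along a subsequence to $p\pm1$. After reflecting the chain if necessary, $c\to c_0$ and $B_\pm\to0$.

The states $u_\pm$ are critical points of $G$. At a critical point $cE-E_mE_k=cG-B_+^2+B_-^2$, so the second condition gives $G(u_+)=G(u_-)$. Since $G_{gg}\to4$, we may eliminate $g$. The resulting function $\hat G(f)$ has two critical points $f_\pm$ with equal values, and hence a third between them. Thus $\hat G'''$ has a zero tending to $0$, and $\alpha=0$.

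It follows that $\hat G''''\to-24\gamma<0$. The three critical points are therefore simple, and $\hat G''(f_\pm)<0$. This means that $c$ exceeds the long-wave speed $c_0(u_+)$ of the state ahead.

Suppose that $\beta<0$. We use a Laplace transform argument of the kind introduced in [13]. Each component of $U=W-u_+$ has a fixed sign, and $\hat U(\omega)=\int e^{\omega x}U\,dx$ converges in a maximal strip $0<{\rm Re}\,\omega<\omega_*$. Equation (13) gives

$$
T(\omega)\hat U(\omega)=\hat N(\omega),\qquad |N(x)|\le{\rm const}\cdot|U(x-\tfrac32)|^2,
$$

where we have used monotonicity. Here $\det T=\prod_\pm(c-\Omega_\pm/K)$ at $K=i\omega$, with $\Omega_\pm$ evaluated on $u_+$.

By (5) and $c>c_0(u_+)$, we have $\det T\ge{\rm const}\cdot\omega^2$ on an interval $0<\omega\le\omega_0$ independent of the shock. By monotonicity $U=O(e^{-\omega x})$ for each $\omega<\omega_*$, so $\hat N$ is analytic for $0<{\rm Re}\,\omega<2\omega_*$. If $\omega_*\le\omega_0$, then $\hat U$ continues analytically through $\omega_*$. This contradicts Landau's theorem, by which the abscissa of convergence of a function of one sign is a singular point of its transform [14].

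Hence $\omega_*>\omega_0$, and

$$
\int e^{\omega_0x}|U|\,dx\le{\rm const}\cdot|\hat U(\omega_0)|\le{\rm const}\cdot\sup|U|\int e^{\omega_0x}|U|\,dx .
$$

For a sufficiently weak shock this forces $U=0$, a contradiction. ∎

We turn to stability. From now on $y=\varepsilon(z-\xi)$, $\varpi=e^{-|y|}$, and $L$ is the Hessian of $H$ at $W(\cdot-\xi)$. Primes on weights denote $y$-derivatives. For a weight $u(y)$ and a matrix $\Pi$, write $u\circ\Pi=(u\Pi+\Pi u)/2$. Let

$$
\ell(y)=\frac{e^y}{1+e^y},\qquad a=\ell(y-Y),\qquad b=\eta(\ell-a),\qquad\eta=\frac{1-p}{4}.
$$

We fix $Y$ large below and only then take $\varepsilon$ small. Constants may depend on $Y$ unless stated otherwise. In particular $a'$, $\ell'$ and $b$ are comparable to $\varpi$. Define the symmetric matrices

$$
\mathcal G=a\circ L+b\circ(L-c\,\mathcal C)+\frac{\varepsilon\nu}{4}(b'-pa')\circ\big(Z\mathcal D\mathcal C^2X^{-1}\big), \tag{16}
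$$

$$
\mathcal B=c\,\partial_x\mathcal G+\mathcal G\mathcal DL-L\mathcal D\mathcal G .
$$

Here $X=1-\nu\mathcal D^2/2$ has an inverse with exponentially decaying entries, and $\partial_x=-\partial_\xi$ acts on the entries of $\mathcal G$. Along the linearized flow with $\xi=ct$, the derivative of $\langle v,\mathcal Gv\rangle$ is $-\langle v,\mathcal Bv\rangle$.

Since $X>0$, $X\ge\cos^2\theta$ and $p<1$, the matrix $L_0$ is positive definite and $L_0-c_0\mathcal C\ge0$. The weights have bounded logarithmic derivatives, so

$$
\mathcal G=\sqrt a\,L_0\sqrt a+\sqrt b\,(L_0-c_0\mathcal C)\sqrt b+O(\varepsilon a)\ge{\rm const}\cdot a. \tag{17}
$$

**Lemma.** For suitable $Y$ and all small $\varepsilon$, uniformly in $\xi$,

$$
\langle v,\mathcal Bv\rangle\ge{\rm const}\cdot\varepsilon^3\|v\|_{\rm loc}^2\quad\text{whenever }v\in\ell^2,\ \langle\mathcal GW',v\rangle=0 .
$$

*Proof.* We first find the leading part of $\mathcal B$. If $a,b,W$ were constant, $\mathcal B$ would vanish, because $\mathcal C\mathcal D$ would commute with $L$. Thus every term of $\mathcal B$ contains a derivative of $a$, $b$ or $W$. Since $W'=O(\varepsilon^2\varpi)$,

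$$
\mathcal B_{zz'}=\varepsilon M_{zz'}(y)+O\big(\varepsilon^2\varpi\,e^{-{\rm const}|z-z'|}\big),
$$

where $M(y)$ is invariant under integer translations at fixed $y$.

Let $\Theta=2\sin\theta\,\sigma L_0$. Its eigenvalues are $\Omega_\pm$ and its eigenvectors are $r_\pm=(1,\pm\sqrt X)$. A term $u\circ\Pi$ of $\mathcal G$, with $\Pi=L_0$ or $\mathcal C$, contributes to the symbol of $M$ the matrix

$$
u'\big[c_0\Pi-\tfrac12(\Pi\,\partial_K\Theta+\partial_K\Theta^T\,\Pi)\big].
$$

Its diagonal elements on $r_\pm$ are $u'(c_0-\Omega'_\pm)\,r_\pm\cdot\Pi r_\pm$. Its element between $r_+$ and $r_-$ is $-2\nu u'\sin^2\theta\cos\theta\,{\rm tr}(\sigma\Pi)$. These off-diagonal elements add up to $4\nu(b'-pa')\sin^2\theta\cos^2\theta$.

The last term of (16) contributes $-2\nu(b'-pa')\sin^2\theta\cos^2\theta\,{\rm diag}(1,-1/X)$. This has zero diagonal elements on $r_\pm$ and cancels the off-diagonal sum exactly. Hence $M=a'M_1+b'M_2$. On the vector $A_+r_++A_-r_-$, with $|\theta|\le\pi/2$, the two forms are

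$$
\begin{aligned}
M_1&=\sum_\pm2\sqrt X\,(\sqrt X\pm p\cos\theta)(c_0-\Omega'_\pm)|A_\pm|^2,\\
M_2&=\sum_\pm2\sqrt X\,(\sqrt X\mp\cos\theta)(c_0-\Omega'_\pm)|A_\pm|^2 .
\end{aligned} \tag{18}
$$

In particular $0\le\eta M_2\le M_1/2$. We write $M=u_1(M_1-\eta M_2)+u_2M_2$, with $u_1=a'$ and $u_2=\eta\ell'$.

Both matrices annihilate the constant sequence. They can therefore be expressed through the slopes $d_z=2(\psi_{z+1/2}-\psi_z)/\varepsilon$ of a sequence $\psi$:

$$
\langle\psi,(M_1-\eta M_2)\psi\rangle=\varepsilon^2\langle d,\Gamma_1d\rangle,\qquad\langle\psi,M_2\psi\rangle=\varepsilon^2\langle d,\Gamma_2d\rangle .
$$

The $\Gamma_i$ have exponentially decaying entries, and $\Gamma_2\ge0$. By (12) and (18), $M_1$ dominates a multiple of $\theta^2|A_+|^2+|A_-|^2$, which is equivalent to the squared difference norm of $\psi$. So $\Gamma_1$ is positive definite. Letting $\theta\to0$ in (18), we find the values per site on slowly varying slopes $d=d_++Zd_-$:

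$$
\Gamma_1:\ 3c_0\beta\,d_+^2+(\text{positive})\,d_-^2,\qquad\Gamma_2:\ d_-^2/4. \tag{19}
$$

Next we compute the terms that contain no slopes. Let $\rho=\mathbf 1-\frac12\kappa fZ$, with $f=\varepsilon AF$ as in (15), and substitute $v=\rho\psi$. Then, identically,

$$
\langle v,\mathcal Bv\rangle=\sum_zR_z\psi_z^2-\frac12\sum_{z,z'}\rho_z\rho_{z'}\mathcal B_{zz'}(\psi_z-\psi_{z'})^2,\qquad R_z=\rho_z(\mathcal B\rho)_z. \tag{20}
$$

To find $R$, regard the matrices as difference operators on profiles and expand them on smooth functions of $y$. The reflection symmetry of the bond energy removes the first-order terms from $L$, $\mathcal A$ and $u\circ L$. Hence, up to $O(\varepsilon^3)$, $L$ acts as $E''(W)$ plus the constant-coefficient second derivative read off from (4).

Let $V=6Q^2-2$. From (6) and (15),

$$
(E''(W)-c\sigma)\rho=-(\delta+6\gamma f^2)\mathbf 1+O(\varepsilon^2)Z+O(\varepsilon^3),\qquad\delta+6\gamma f^2=\varepsilon^2\beta V+O(\varepsilon^3).
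$$

Put $\mathcal T=c\partial_x-\mathcal DL=\partial_x(c-\sigma\mathcal AL)$. For smooth $\psi(y)$ we obtain

$$
\mathcal T(\rho\psi)=\varepsilon^3\beta(-\psi''+V\psi)'\,\mathbf 1+O(\varepsilon^3)Z+O(\varepsilon^4),\qquad\mathcal G(\rho\psi)=ca\psi\,\sigma\rho+O(\varepsilon^2). \tag{21}
$$

Now $\mathcal B=-\mathcal G\mathcal T-\mathcal T^T\mathcal G$, where $-\mathcal T^T=(c-L\sigma\mathcal A)\partial_x$. Taking $\psi=1$ in (21) gives

$$
\mathcal B\rho=c\,(c\sigma-E''(W))\,\partial_x(a\rho)+O(\varepsilon^3)=\varepsilon^2c_0\kappa A\,aQ'Z+O(\varepsilon^3).
$$

The component of $R$ along $\mathbf 1$ is found by testing. For compactly supported $\psi$, Eq. (21) gives

$$
\begin{aligned}
\int\rho\psi\cdot\mathcal B\rho\,dy&=-\int\big[\mathcal G(\rho\psi)\cdot\mathcal T\rho+\mathcal T(\rho\psi)\cdot\mathcal G\rho\big]dy\\
&=-2\varepsilon^3c_0\beta\int a\big[V'\psi+(-\psi''+V\psi)'\big]dy+O(\varepsilon^4).
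\end{aligned}
$$

Integrating by parts, we conclude that

$$
R=\varepsilon^3R_0+\varepsilon^2ZR_1+O(\varepsilon^3\varpi)Z+O(\varepsilon^4\varpi), \tag{22}
$$

$$
R_0=c_0\beta(a'V-aV'-a'''),\qquad R_1=c_0\kappa A\,aQ'.
$$

The remainders are smooth in $y$, and their derivatives obey the same bounds. The factor $\varpi$ is present because each term of $\mathcal B$ contains a derivative of $a$, $b$ or $W$.

Summation by parts turns $\sum ZR_1\psi^2$ into $-\frac\varepsilon2\sum R_1\psi Zd$, and gains a factor $\varepsilon$ in every other alternating sum. Equation (20) therefore yields

$$
\frac{\langle v,\mathcal Bv\rangle}{\varepsilon^3}=\sum_{i=1,2}\langle\sqrt{u_i}\,d,\Gamma_i\sqrt{u_i}\,d\rangle+\sum_z\Big(R_0\psi^2-\tfrac12R_1\psi Zd\Big)+O(\varepsilon)\sum_za'(\psi^2+d^2). \tag{23}
$$

We now pass to the limit. Normalize $\frac\varepsilon2\sum a'\psi^2=1$, and let $I$ be $\varepsilon/2$ times (23). Suppose that $I\le c_0\beta/2$ along a sequence $\varepsilon\to0$, with arbitrary positions $\xi$ and with the orthogonality condition satisfied.

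Since $\Gamma_1$ is positive definite, the piecewise linear interpolants of $\psi$ are bounded in $H^1(a'dy)$. Along a subsequence they converge locally uniformly to a function $\psi$, while $d\rightharpoonup\psi'$ and $Zd\rightharpoonup d_-$ weakly. Because $\mathcal GW'=\varepsilon^2A\,(c_0aQ'+O(\varepsilon e^{-3|y|/2}))$, the limit satisfies $\int aQ'\psi\,dy=0$.

For each gradient term use $\langle d,\Gamma d\rangle\ge2\langle d,\Gamma d^*\rangle-\langle d^*,\Gamma d^*\rangle$, where $d^*=d^*_++Zd^*_-$ has smooth compactly supported amplitudes. By (19), this gives the lower semicontinuity we need. As $|y|\to\infty$ we have $R_1=o(a')$ and, since $a'''\le a'$, also $R_0\ge(3c_0\beta-o(1))a'$. Thus, with $\zeta=\sqrt{a'}\,\psi$ and $\|\zeta\|_2\le1$,

$$
\liminf I\ge\int\Big[3c_0\beta a'\psi'^2+R_0\psi^2+\tfrac14\eta\ell'd_-^2-\tfrac12R_1\psi d_-\Big]dy+3c_0\beta(1-\|\zeta\|_2^2). \tag{24}
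$$

The last two terms of the integrand together are at least $-R_1^2\psi^2/(4\eta\ell')$. We have $a^2/a'=e^{y-Y}$, and $e^yQ'^2/\ell'$ is bounded. So these terms contribute at least $-O(e^{-Y})\|\zeta\|_2^2$, with a constant independent of $Y$. This is the purpose of the weight $b$.

For the first two terms use $a/a'=1+e^{y-Y}$ and $3(\sqrt{a'})''/\sqrt{a'}-a'''/a'=-1/4$. Their integral equals

$$
c_0\beta\Big[3\mathfrak q(\zeta)-e^{-Y}\!\int e^yV'\zeta^2dy\Big],
$$

where $e^yV'$ is bounded and

$$
\mathfrak q(\zeta)=\int\big[\zeta'^2+(\tfrac54+P)\zeta^2\big]dy,\qquad P=-2\,{\rm sech}^2y\,(1+2\tanh y).
$$

The constraint becomes $\zeta\perp\zeta_0:=e^{y/2}\,{\rm sech}^2y$.

The form $\mathfrak q$ is that of [10], and the way of bounding it follows that work. Integration by parts gives $3\mathfrak q(e^{y/2}\psi)=-2\int e^y\psi(-\psi''+V\psi)'dy$. Since $-Q'''+VQ'=0$, it follows that $\mathfrak q(\zeta_0)=0$.

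The Lieb–Thirring inequality [15] bounds the negative eigenvalues $E_j$ of $-\partial_y^2+P$ by

$$
\sum_j|E_j|^{3/2}\le\frac3{16}\int P^2dy=\frac95 .
$$

The two lowest, taken as zero if absent, thus satisfy $|E_1|+|E_2|\le2^{1/3}(9/5)^{2/3}<2$. By the variational principle, the values of $\mathfrak q$ on two orthonormal functions sum to at least $\frac52-2$. Hence $\mathfrak q(\zeta)\ge\frac12\|\zeta\|_2^2$ for $\zeta\perp\zeta_0$.

The integral in (24) is therefore at least $c_0\beta(\frac32-O(e^{-Y}))\|\zeta\|_2^2$. We fix $Y$ so that it is at least $c_0\beta\|\zeta\|_2^2$. Then $\liminf I\ge c_0\beta$, which is a contradiction. ∎

*Proof of Theorem 3.* Now $\varepsilon$ is fixed, and constants may depend on it. Equation (2) is a smooth ordinary differential equation for the $\ell^2$ deviation from the shock.

By (17), $\langle\mathcal GW',W'\rangle$ is bounded below uniformly in $\xi$. While the solution is close to a translate of $W$, the implicit function theorem therefore defines $\xi(t)$ by $\langle\mathcal GW',v\rangle=0$. Let $N_n(v)$ be the Taylor remainder, of order three and higher, of the energy of the $n$th bond about $W$. With $N=\sum_nN_n$,

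$$
\dot v=-\mathcal Dq+(\dot\xi-c)W',\qquad q=Lv+\nabla N(v).
$$

Differentiating the orthogonality condition gives $|\dot\xi-c|\le{\rm const}\cdot\|v\|_{\rm loc}$.

Consider the functional

$$
\mathcal F=\tfrac12\langle v,\mathcal Gv\rangle+\sum_na(y_n)N_n(v).
$$

For small $v$, (17) gives $0\le\mathcal F\le{\rm const}\cdot\|v\|^2$. Its gradient is $aq$, up to linear and quadratic terms whose coefficients are $O(\varpi)$.

The quadratic part of $\dot{\mathcal F}$ is $-\frac12\langle v,\mathcal Bv\rangle$. The term $(\dot\xi-c)\langle\mathcal Gv,W'\rangle$ vanishes by the choice of $\xi$. The higher-order terms which do not already contain a factor $O(\varpi)$ come from

$$
\langle aq,\mathcal Dq\rangle=-\sum_z(a_{z+1/2}-a_z)\,q_zq_{z+1/2},
$$

and these contain such a factor as well. By the Lemma, for small $\|v\|$,

$$
\dot{\mathcal F}=-\tfrac12\langle v,\mathcal Bv\rangle+O(\|v\|\,\|v\|_{\rm loc}^2)\le-{\rm const}\cdot\|v\|_{\rm loc}^2 .
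$$

Consequently $\int_0^t\|v\|_{\rm loc}^2\,dt\le{\rm const}\cdot\|v(0)\|^2$.

The unweighted relative energy $\mathcal E=\frac12\langle v,Lv\rangle+N$ is comparable to $\|v\|^2$, because $L=L_0+O(\varepsilon)$ is positive definite. Since $\langle q,\mathcal Dq\rangle=0$,

$$
\dot{\mathcal E}=(\dot\xi-c)\langle q,W'\rangle-\dot\xi\,\langle\nabla N,W'\rangle=O(\|v\|_{\rm loc}^2).
$$

Thus $\|v(t)\|\le{\rm const}\cdot\|v(0)\|$ as long as $v$ is small. By continuity, sufficiently small data remain small for all time, and (11) follows. Finally, $\|v\|_{\rm loc}^2$ is integrable in time and has a bounded derivative. It therefore tends to zero, and so does $\dot\xi-c$. ∎

To summarize, the moving magnetic domains anticipated in [3] have exact counterparts in the lattice equation, for every anisotropy. Their edges are supersonic shocks which bifurcate from the curve (7). For $p<1$ an isolated edge survives all small $\ell^2$ disturbances, and the disturbance decays in its vicinity. The results concern weak shocks of the classical equation (1). They leave open strong shocks, the borderline $\beta=0$ on (7), stability for $p\ge1$, the stability of domains with two edges, and quantum corrections.

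---

[1] Ya. I. Granovskii and A. S. Zhedanov, Teor. Mat. Fiz. **71**, 143 (1987); M. Lakshmanan and A. Saxena, arXiv:0712.2503.

[2] A. J. McRoberts, T. Bilitewski, M. Haque and R. Moessner, arXiv:2207.08866 and arXiv:2306.15351.

[3] V. V. Konotop, M. Salerno and S. Takeno, *Shock waves in one-dimensional Heisenberg ferromagnets*, arXiv:solv-int/9710003.

[4] S. K. Ivanov, A. M. Kamchatnov, T. Congy and N. Pavloff, Phys. Rev. E **96**, 062202 (2017).

[5] A. M. Kamchatnov, A. Spire and V. V. Konotop, arXiv:nlin/0306061.

[6] S. Mohapatra et al., *Dam breaks in the discrete nonlinear Schrödinger equation*, arXiv:2507.11529.

[7] G. Iooss, Nonlinearity **13**, 849 (2000); M. Herrmann and J. D. M. Rademacher, arXiv:0812.1712.

[8] A. Vainchtein and L. Truskinovsky, arXiv:2401.16593.

[9] T. Norton and C. E. Wayne, arXiv:2306.14999.

[10] T. Buckmaster and H. Koch, *The Korteweg–de Vries equation at $H^{-1}$ regularity*, arXiv:1112.4657.

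[11] F. Merle and L. Vega, Int. Math. Res. Not. **2003**, 735. For other continuum kinks see F. Alegría and C. Maulén, arXiv:2612.23493, and for lattice solitons T. Mizumachi, arXiv:0711.2134.

[12] H. J. Hupkes and S. M. Verduyn Lunel, J. Dyn. Diff. Equat. **19**, 497 (2007).

[13] O. Diekmann and H. G. Kaper, Nonlinear Anal. **2**, 721 (1978).

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. II, §5.

[15] E. H. Lieb and W. E. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
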